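\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,natbib}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gam}{\mathcal{L}}
\newcommand{\cred}{\mathcal{M}}
\newcommand{\conts}{\mathcal{C}}
\newcommand{\priors}{\mathcal{R}}
\newcommand{\lpr}{\underline{P}}
\newcommand{\lV}{\underline{V}}
\newcommand{\lW}{\underline{W}}
\newcommand{\lK}{\underline{K}}
\newcommand{\lR}{\underline{R}}
\newcommand{\lD}{\underline{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\eps}{\epsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{running}{Running example}

\begin{document}
\title[Repeatable lower previsions]{Repeatable lower previsions:\\ de Finetti's theorem for imprecise chances}
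\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a de Finetti theorem in which both the prior and the likelihood are imprecise. A coherent lower prevision for a sequence of variables in a compact metric space is an imprecise mixture of imprecise IID models if and only if it is \emph{repeatable}: the price of a gamble does not depend on which of several disjoint sets of experiments it is applied to, even if that set is chosen at random after inspecting other experiments. The prior is unique on increasing gambles, where it is a limit of distributions of sample means. We also characterise the mixtures of strong products, and the mixtures of sequences that are IID in the sense of sublinear expectation. For $2$-monotone lower previsions, permutation symmetry alone gives a representation of the limiting frequencies by imprecise chances.
\end{abstract}
\keywords{Exchangeability, permutability, lower prevision, Representation Theorem, imprecise chance, strong product, sublinear expectation, optional skipping.}
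\maketitle

\section{Introduction}
Our subject is a sequence of experiments that are judged to be alike, but that need not be governed by the same chances. We want to know when beliefs about such a sequence can be described by a statistical model whose prior and likelihood are both imprecise.

For precise probabilities, \citet{finetti} showed that the mixtures of independent and identically distributed (IID) sequences are exactly the exchangeable ones. A judgement about observable quantities thereby produces both a parameter and a prior. \Citet{CQM} proved the corresponding result for the coherent lower previsions of \citet{walley}, and \citet{CQ} extended it to sets of desirable gambles. In these theorems the prior becomes imprecise, but the chances remain precise. This is because exchangeability requires a willingness to swap any gamble for a permuted version. \emph{Permutability}, which only requires the two to have the same price, leaves room for imprecise chances \citep[see][]{symmetry}. But it is too weak for a representation, as two simple examples will show.

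Imprecise chances have a large literature of their own. \citet{WF} studied independent trials whose chances vary arbitrarily within a set; see \citet{FW} for a recent account. If the chances may also depend on earlier outcomes, we get the IID models of \citet{ESch03}, the forward irrelevant products of \citet{forward}, and the IID sequences on which \citet{peng} builds the limit theory of sublinear expectations. Sets of priors have been combined with sets of likelihoods to model learning \citep{ESch07}. Which judgements about the outcomes amount to using an imprecise prior over such imprecise IID models?

The closest answers that we know of are due to Epstein and Seo. \citet{ES10} give two generalisations of de Finetti's theorem. One has an imprecise prior and precise chances. The other has imprecise IID models, but an additivity axiom makes the prior precise. The prior is also precise in their theorem for belief functions \citep{ES15}. For experiments ordered in time, \citet{ES11} outline a different axiomatic model, based on dynamic consistency.

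We give an answer in which neither ingredient has to be precise. A single condition, which we call \emph{repeatability}, is necessary and sufficient for a coherent lower prevision to have the form
\[
 \lpr(f)=\lR\bigl(\lV\mapsto\lV(f)\bigr),
\]
where $\lV$ ranges over the imprecise IID models and the prior $\lR$ is itself a coherent lower prevision (Theorem~\ref{th:main}). The prior is determined on all increasing gambles by the behaviour of sample means (Theorem~\ref{th:means}). The representation theorem for sequences of \citet{CQM} is the special case of precise chances.

There are several notions of independence for imprecise probabilities, and we also treat the two product constructions mentioned above. One extra condition singles out the mixtures of the strong products of Walley and Fine (Theorem~\ref{th:strong}). Two conditions on skipping and repeating bets characterise the mixtures of Peng's IID sequences, which gives a de Finetti theorem for sublinear expectations (Theorem~\ref{th:forward}). Finally, for $2$-monotone lower previsions, which include all belief functions, the limiting frequencies have a representation by imprecise chances under permutability alone (Theorem~\ref{th:monotone}).

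The difficulty is that an imprecise IID model does not appear in any single dominating probability measure as a limit of frequencies. We construct it instead. For each gamble, we find a least favourable measure under which whole \emph{blocks} of variables are conditionally IID. The conditional distributions \emph{inside} a block then generate an imprecise IID model, and selection rules let us simulate every member of that model. That selection rules reveal imprecise chances is an idea found in a frequentist setting in \citet{FRF}.

Section~\ref{sec:prelim} contains the background, and Section~\ref{sec:rep} introduces repeatability. We prove the representation in Section~\ref{sec:main}, its uniqueness in Section~\ref{sec:means}, and its special cases in Section~\ref{sec:special}. Section~\ref{sec:time} is about sequences ordered in time, and Section~\ref{sec:monotone} about $2$-monotone models. An approximation result is left to the Appendix.

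\section{Lower previsions and imprecise IID models}\label{sec:prelim}
\subsection{Coherent lower previsions}
The variables $X_1,X_2,\dots$ take values in a non-empty compact metric space $\X$. Let $\Sigma_n$ be the space of Borel probability measures on $\X^n$, with the weak topology, and let $\Sigma:=\Sigma_1$. We write $P(f)$ for the integral of $f$ with respect to $P$. Let $\gam_n$ be the space of continuous real functions of $X_1,\dots,X_n$, with $\gam_0$ the constants. A \emph{gamble} is an element of $\gam:=\bigcup_n\gam_n$, and $\|f\|$ is its supremum norm. Two gambles are \emph{disjoint} if they depend on disjoint sets of variables. By a gamble on a compact space $\WW$ we mean an element of the space $\conts(\WW)$ of continuous real functions.

A real functional $\lpr$ on one of these spaces is a \emph{coherent lower prevision} if
\[
 \lpr(f)\ge\min f,\qquad \lpr(\lambda f)=\lambda\lpr(f)\ \ (\lambda\ge0),\qquad \lpr(f+g)\ge\lpr(f)+\lpr(g).
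\]
We read $\lpr(f)$ as a supremum buying price; the conjugate $f\mapsto-\lpr(-f)$ is a sublinear expectation. A coherent $\lpr$ is monotone, commutes with adding constants, and is $1$-Lipschitz. By the Hahn--Banach and Riesz theorems, $\lpr(f)=\min\{P(f):P\in\cred(\lpr)\}$, where $\cred(\lpr)$ is the compact convex set of Borel probability measures that dominate $\lpr$.

We give sets of lower previsions the point-wise order and the topology of point-wise convergence. Since $\gam$ is separable, the coherent lower previsions on it form a compact metrisable space. On any compact subset $\WW$, a gamble $f$ defines the increasing gamble
\[
 \hat f(\lV):=\lV(f).
\]

An \emph{imprecise chance} is a coherent lower prevision $\lK$ on $\gam_1$, and $\KK$ is the space of all of them. Taking lower envelopes is a continuous bijection to $\KK$ from the compact space of non-empty compact convex subsets of $\Sigma$, with the Hausdorff topology. So $\cred(\lK)$ depends continuously on $\lK$. The \emph{marginal} of a lower prevision on $\gam$ is its restriction to $\gam_1$.

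\subsection{Two kinds of symmetry}
For $f\in\gam_n$ and an injection $\iota\colon\{1,\dots,n\}\to\mathbb N$, the \emph{copy} $f_\iota$ is $f(X_{\iota(1)},\dots,X_{\iota(n)})$. The shifted copy $f(X_{k+1},\dots,X_{k+n})$ is denoted by $\tau^kf$. A coherent $\lpr$ on $\gam$ is \emph{permutable} if $\lpr(f_\iota)=\lpr(f)$ for all $f$ and $\iota$. It is \emph{exchangeable} if $\lpr(f_\iota-f)\ge0$ for all $f$ and $\iota$, which means that every measure in $\cred(\lpr)$ is exchangeable.

\subsection{IID models}
We call a coherent lower prevision $\lV$ on $\gam$ \emph{factorising} if
\begin{equation}\label{eq:fact}
 \lV(g\,\tau^kf)=\lV\bigl(g\,\lV(f)\bigr)\quad\text{for all $k\ge0$, all non-negative $g\in\gam_k$ and all $f\in\gam$.}
\end{equation}
This expresses that earlier outcomes are irrelevant to the price of a gamble on later ones. With $g=1$ it gives $\lV(\tau^kf)=\lV(f)$.

An \emph{IID model} is a coherent lower prevision that is permutable and factorising. It satisfies $\lV(gf)=\lV(g\lV(f))$ for any disjoint $f$ and $g\ge0$, which is the strong factorisation of \citet{CMZ}. These conditions are preserved under point-wise limits, so the set $\VV$ of all IID models is compact. It contains the precise products $\theta^\infty$, $\theta\in\Sigma$, and the \emph{strong products}
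\[
 \lK^\boxtimes(f):=\min\{(\theta_1\otimes\dots\otimes\theta_n)(f):\theta_1,\dots,\theta_n\in\cred(\lK)\},\qquad f\in\gam_n.
\]
For finite $\X$, the independent natural extensions studied by \citet{CMZ} are further examples.

\begin{lemma}\label{le:fact}
Let $\lV$ be factorising, $g\in\gam_k$ and $f\in\gam$. Then $\lV(g+\tau^kf)=\lV(g)+\lV(f)$. Moreover, $P(\tau^kf\mid X_1,\dots,X_k)\ge\lV(f)$ almost surely, for every $P\in\cred(\lV)$.
\end{lemma}
\begin{proof}
For small $\eps>0$, Equation~\eqref{eq:fact} gives
\[
 \lV\bigl((1+\eps g)(1+\eps\tau^kf)\bigr)=(1+\eps\lV(g))(1+\eps\lV(f)).
\]
Subtract $1$, divide by $\eps$ and let $\eps\to0$. For the second statement, \eqref{eq:fact} applied to $f-\lV(f)$ gives $P(h[\tau^kf-\lV(f)])\ge0$ for all non-negative $h\in\gam_k$.
\end{proof}
In particular, an IID model is additive on disjoint gambles.

\begin{running}
Let $\X=\{0,1\}$. An imprecise chance is an interval of probabilities of success. Fix $0<\delta<1/2$, and consider a coin whose chance drifts arbitrarily within $\delta$ of an unknown centre. The natural model is
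\[
 \lpr(f)=\min_{\delta\le c\le1-\delta}[c-\delta,c+\delta]^\boxtimes(f).
\]
It is not exchangeable, since $\lpr(X_1-X_2)=-2\delta$. Nor is it a precise mixture of IID models, since $\lpr(X_1)+\lpr(-X_2)=-1$ differs from $\lpr(X_1-X_2)$. $\lozenge$
\end{running}

\section{Repeatable sequences}\label{sec:rep}
Suppose that a subject is offered the gamble $f$, to be settled on one of several disjoint sets of experiments. The set will be chosen by a lottery, whose odds may depend on the outcomes of yet other experiments. Our condition says that this arrangement does not change the price.

Formally, a coherent lower prevision $\lpr$ on $\gam$ is \emph{repeatable} if
\begin{equation}\label{eq:rep}
 \lpr\Bigl(\sum_{j=1}^Jq_jf_{\iota_j}\Bigr)=\lpr(f)
\end{equation}
whenever $f\in\gam_n$, the injections $\iota_1,\dots,\iota_J$ have pairwise disjoint ranges, and $q_1,\dots,q_J$ are non-negative gambles with sum $1$ that depend only on variables outside these ranges.

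The case $J=1$ is permutability. An exchangeable measure gives the same expectation to the two gambles in~\eqref{eq:rep}. So repeatability lies between exchangeability and permutability, and for precise models all three coincide.

\begin{proposition}\label{pr:nec}
If $\lR$ is a coherent lower prevision on $\conts(\VV)$, then $f\mapsto\lR(\hat f)$ is a repeatable coherent lower prevision.
\end{proposition}
\begin{proof}
Coherence is clear, and it suffices to prove~\eqref{eq:rep} for each $\lV\in\VV$. Let $a:=\lV(f)$. For any $P\in\cred(\lV)$, factorisation gives
\[
 P\bigl(q_j[f_{\iota_j}-a]\bigr)\ge0\quad\text{and}\quad P\bigl((1-q_j)[f_{\iota_j}-a]\bigr)\ge0.
\]
Summing the first inequality over $j$ yields $\lV(\sum_jq_jf_{\iota_j})\ge a$. By additivity, some $P\in\cred(\lV)$ has $P(\sum_jf_{\iota_j})=Ja$, and therefore $P(f_{\iota_j})=a$ for all $j$. For this $P$ the two non-negative terms above add up to zero, so both vanish, and $P(\sum_jq_jf_{\iota_j})=a$.
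\end{proof}

\begin{running}
Permutability can fall short in two ways. First, let $\lpr_1(f)$ be the minimum of $f$ over all sequences with at most one success. Then $\lpr_1(-X_1)=-1$, but $\lpr_1(-(X_1+X_2)/2)=-1/2$. So a lottery with fixed odds can raise the price.

Secondly, toss one fair coin $Z$, and let each $X_i$ be either $Z$ or $1-Z$, according to a fixed but unknown pattern. The lower envelope $\lpr_2$ over all patterns satisfies~\eqref{eq:rep} for constant $q_j$. But $\lpr_2(X_1)=1/2$, whereas $\lpr_2(X_1X_2+(1-X_1)X_3)=0$. So looking at another experiment can lower the price.

Both models are permutable. By Proposition~\ref{pr:nec}, neither is a mixture of IID models. $\lozenge$
\end{running}

\section{A representation theorem for repeatable sequences}\label{sec:main}
We now prove the converse of Proposition~\ref{pr:nec}. Given a block length $n$, let $Y_j:=(X_{(j-1)n+1},\dots,X_{jn})$ be the $j$-th \emph{block}. For $Q\in\Sigma_n$, let $Q^\infty$ be the law under which the blocks are IID with distribution $Q$. The $c$-th \emph{window} of length $m$ is the index set $\{(c-1)m+1,\dots,cm\}$.

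\subsection{Least favourable blocks}
The first step uses only two consequences of repeatability. Its second half adapts the ergodic-theoretic proof of Ryll-Nardzewski's theorem \citep[Theorem~1.1]{kallenberg}.

\begin{lemma}\label{le:blocks}
Let $\lpr$ be a coherent lower prevision on $\gam$ such that
\begin{enumerate}[\upshape(a)]
\item $\lpr(g_\iota)\ge\lpr(g)$ for all gambles $g$ and all increasing $\iota$;
\item $\lpr(g+\tau^kg)=2\lpr(g)$ for all $k\ge1$ and $g\in\gam_k$.
\end{enumerate}
Then for every $f\in\gam_n$ there is a probability measure $\mu$ on $\Sigma_n$ such that
\[
 P_\mu:=\int Q^\infty\,d\mu(Q)\in\cred(\lpr)\quad\text{and}\quad\int Q(f)\,d\mu(Q)=\lpr(f).
\]
\end{lemma}
\begin{proof}
Iterating (b) gives $\lpr(\sum_{j\le m}f(Y_j))=m\lpr(f)$ when $m$ is a power of two. By (a), a measure in $\cred(\lpr)$ that attains this value gives expectation $\lpr(f)$ to every term. So by compactness,
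\[
 \cred':=\{P\in\cred(\lpr):P(f(Y_j))=\lpr(f)\text{ for all }j\}
\]
is non-empty. It is compact and convex, and by (a) the shift by one block maps it into itself. The Markov--Kakutani theorem provides a $P\in\cred'$ under which the blocks are stationary. By Birkhoff's theorem, the empirical distribution of $Y_1,\dots,Y_m$ converges $P$-almost surely to a random $Q\in\Sigma_n$. Let $\mu$ be the law of $Q$. Then $\int Q(f)\,d\mu=P(f(Y_1))=\lpr(f)$.

For each fixed $c$, the empirical distribution $G^m_c$ of the blocks $Y_j$ with $j$ in the $c$-th window also converges to $Q$ almost surely. For $g\in\gam_{rn}$, the gamble $(G^m_1\otimes\dots\otimes G^m_r)(g)$ is an average of copies $g(Y_{j_1},\dots,Y_{j_r})$ with $j_1<\dots<j_r$. By (a), its $P$-expectation is at least $\lpr(g)$. Letting $m\to\infty$ gives $P_\mu(g)\ge\lpr(g)$.
\end{proof}

\subsection{The IID model generated by a block}
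A \emph{context} for $g\in\gam_r$ is a pair $(\iota,w)$, where $\iota\colon\{1,\dots,r\}\to\mathbb N$ is an injection and $w$ is a $[0,1]$-valued gamble that depends only on variables outside the range of $\iota$. For $Q\in\Sigma_n$ with $Q^\infty(w)>0$, the \emph{value} of this context is $Q^\infty(wg_\iota)/Q^\infty(w)$. We define $\lV_Q(g)$ as the infimum of all these values.

Translating a context by a multiple of $n$ does not change its value. We can also restrict the infimum to a countable family of contexts that does not depend on $Q$: for each $\iota$ and each finite set of variables outside its range, use a countable dense set of weights $w$.

\begin{lemma}\label{le:VQ}
The map $Q\mapsto\lV_Q$ is a Borel map from $\Sigma_n$ to $\VV$, and $\lV_Q(f)\le Q(f)$ for all $f\in\gam_n$.
\end{lemma}
\begin{proof}
For an injection $\kappa$ we have $(g_\kappa)_\iota=g_{\iota\circ\kappa}$. Every context for $g$ arises in this way from one for $g_\kappa$, because we can complete an injection with unused indices. So $\lV_Q(g)$ does not depend on the $r$ for which we regard $g$ as an element of $\gam_r$, and $\lV_Q$ is permutable. On each $\gam_r$ it is a lower envelope of probability measures, so it is coherent.

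To prove~\eqref{eq:fact}, we may assume that $0\le g\le1$. Let $a:=\lV_Q(f)$. Given a context $(\iota,w)$ for $g\,\tau^kf$, write $(g\,\tau^kf)_\iota=g_{\iota'}f_{\iota''}$. Then $(\iota'',wg_{\iota'})$ is a context for $f$, whence
\[
 Q^\infty(wg_{\iota'}f_{\iota''})\ge Q^\infty(w\,ag_{\iota'}).
\]
This shows that $\lV_Q(g\,\tau^kf)\ge\lV_Q(ag)$. Conversely, take a context for $g$ and one for $f$, and translate them so that they involve different blocks. Together, with the product weight, they form a context for $g\,\tau^kf$. By independence its value is the product of the two values. Let the value for $f$ tend to $a$, and then take the infimum over the contexts for $g$. This gives $\lV_Q(g\,\tau^kf)\le\lV_Q(ag)$.

Each $Q\mapsto\lV_Q(g)$ is a countable infimum of Borel functions, and countably many evaluations generate the Borel sets of $\VV$. Finally, the identity injection with $w=1$ has value $Q(f)$.
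\end{proof}

\subsection{Simulating the model}
The next step shows that if a subject's beliefs allow the blocks to be conditionally IID, they must allow the whole of $\lV_Q$. We estimate $Q$ from an initial sample, choose a nearly optimal context, and try it on fresh blocks until it occurs.

\begin{lemma}\label{le:simulate}
If $\lpr$ is repeatable and $P_\mu\in\cred(\lpr)$, then $\lpr(g)\le\int\lV_Q(g)\,d\mu(Q)$ for all gambles $g$.
\end{lemma}
\begin{proof}
We may assume that $0\le g\le1$. Fix $\eps>0$, and enumerate the countable family of contexts as $(\iota_s,w_s)$, $s\ge1$. Let $p_s(Q):=Q^\infty(w_s)$, and let $v_s(Q)$ be the value when $p_s(Q)>0$. Let $\sigma(Q)$ be the first $s$ with $p_s(Q)>0$ and $v_s(Q)\le\lV_Q(g)+\eps$. This is a Borel function of $Q$.

Choose compact sets $C_s\subseteq\{\sigma=s\}$, $s\le S$, with total $\mu$-measure greater than $1-\eps$. By Urysohn's lemma there are continuous $U_s\ge0$ on $\Sigma_n$ with $U_s=1$ on $C_s$ and $\sum_{s\le S}U_s\le1$. Let the gamble $u_s$ be $U_s$ evaluated at the empirical distribution of the first $m$ blocks, and let $u_s:=0$ for $s>S$. By the law of large numbers, we can fix $m$ so that
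\begin{equation}\label{eq:estimate}
 \int Q^\infty(u_{\sigma(Q)})\,d\mu(Q)>1-\eps.
\end{equation}

For $s\le S$ and $t\le N$, let $(\iota_{st},w_{st})$ be a translate of $(\iota_s,w_s)$ by a multiple of $n$. We choose the translates so that no two of them involve the same block, and none involves the first $m$ blocks. Let $\iota_0$ be one more injection, into unused blocks. Define
\[
 q_{st}:=u_sw_{st}\prod_{t'<t}(1-w_{st'}),\qquad q_0:=1-\sum_{s,t}q_{st},\qquad \phi:=q_0g_{\iota_0}+\sum_{s,t}q_{st}g_{\iota_{st}}.
\]
The weights are non-negative and involve no variable in the range of any of these injections. So repeatability gives $\lpr(g)=\lpr(\phi)\le\int Q^\infty(\phi)\,d\mu(Q)$.

Fix $Q$ and let $s:=\sigma(Q)$. If $s\le S$, the independence of the blocks gives
\[
 Q^\infty(q_{st}g_{\iota_{st}})=v_s(Q)\,Q^\infty(q_{st}),\qquad \sum_tQ^\infty(q_{st})=Q^\infty(u_s)\bigl[1-(1-p_s(Q))^N\bigr].
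\]
Since $\phi\le\sum_tq_{st}g_{\iota_{st}}+1-\sum_tq_{st}$, it follows that
\[
 Q^\infty(\phi)\le\lV_Q(g)+\eps+1-Q^\infty(u_s)\bigl[1-(1-p_s(Q))^N\bigr].
\]
This bound is trivial for $s>S$. Integrate it, let $N\to\infty$ and use~\eqref{eq:estimate}, to get $\lpr(g)\le\int\lV_Q(g)\,d\mu+2\eps$.
\end{proof}

These three lemmas combine into our main result.

\begin{theorem}[Representation theorem for repeatable sequences]\label{th:main}
A coherent lower prevision $\lpr$ on $\gam$ is repeatable if and only if there is a coherent lower prevision $\lR$ on $\conts(\VV)$ such that
\[
 \lpr(f)=\lR(\hat f)\quad\text{for all }f\in\gam.
\]
In that case we can take for $\lR$ the lower envelope of the compact convex set $\priors(\lpr)$ of all Borel probability measures $\rho$ on $\VV$ with $\rho(\hat g)\ge\lpr(g)$ for all $g\in\gam$.
\end{theorem}
\begin{proof}
One implication is Proposition~\ref{pr:nec}. Let $\lpr$ be repeatable and $f\in\gam_n$. Conditions (a) and (b) of Lemma~\ref{le:blocks} are instances of~\eqref{eq:rep}. Let $\mu$ be the measure it provides, and let $\rho$ be the image of $\mu$ under $Q\mapsto\lV_Q$. Then $\rho\in\priors(\lpr)$ by Lemma~\ref{le:simulate}, and $\rho(\hat f)\le\int Q(f)\,d\mu=\lpr(f)$ by Lemma~\ref{le:VQ}. Hence $\lpr(f)=\min\{\rho(\hat f):\rho\in\priors(\lpr)\}$.
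\end{proof}

\section{Sample means and the uniqueness of the prior}\label{sec:means}
The prior cannot be unique on all gambles. If $\lV\le\lW$, then the priors $H\mapsto H(\lV)$ and $H\mapsto\min\{H(\lV),H(\lW)\}$ both represent $\lV$. On increasing gambles, however, it is unique and has an operational meaning.

For $f_1,\dots,f_k\in\gam_n$, consider the sample means over successive windows,
\[
 S^m_c:=\frac1m\sum_{j=(c-1)m+1}^{cm}f_c(Y_j),\qquad c=1,\dots,k.
\]
For a single factorising model, the estimate below is a variant of known weak laws of large numbers \citep[see][]{lln,peng}.

\begin{theorem}\label{th:means}
Let $\WW$ be a compact set of factorising coherent lower previsions, for instance $\VV$. Let $\lpr(f)=\lR(\hat f)$ for all $f\in\gam$, with $\lR$ coherent on $\conts(\WW)$. If $u\colon\mathbb R^k\to\mathbb R$ is non-decreasing and $A$-Lipschitz in each argument, then
\[
 \bigl|\lpr\bigl(u(S^m_1,\dots,S^m_k)\bigr)-\lR\bigl(u(\hat f_1,\dots,\hat f_k)\bigr)\bigr|\le\frac{A}{\sqrt m}\sum_{c=1}^k\|f_c\|.
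\]
Consequently, $\lpr$ determines $\lR(H)$ for every increasing $H\in\conts(\WW)$.
\end{theorem}
\begin{proof}
Since $\lR$ is $1$-Lipschitz, it suffices to prove the inequality when $\lpr$ is a single $\lV\in\WW$. Let $a_c:=\lV(f_c)$ and $P\in\cred(\lV)$. By Lemma~\ref{le:fact}, the conditional expectation of $f_c(Y_j)$ given the earlier blocks is at least $a_c$. So $S^m_c-a_c$ is bounded below by an average of $m$ martingale differences, each with variance at most $\|f_c\|^2$. Therefore
\[
 P\bigl((a_c-S^m_c)^+\bigr)\le\|f_c\|/\sqrt m,
\]
and $P(u(S^m_1,\dots,S^m_k))\ge u(a_1,\dots,a_k)-A\sum_c\|f_c\|/\sqrt m$.

By the additivity in Lemma~\ref{le:fact}, some $P\in\cred(\lV)$ has $P(S^m_c)=a_c$ for all $c$. For this $P$ we have $P((S^m_c-a_c)^+)=P((a_c-S^m_c)^+)$, which gives the matching upper bound. The last statement follows from Proposition~\ref{pr:approx} in the Appendix.
\end{proof}

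\begin{running}
Let $[a,b]$ be the marginal of $\lV$, and take $f_1=X_1$ and $f_2=-X_1$. Then $(\hat f_1,\hat f_2)=(a,-b)$. So the prior price of an increasing Lipschitz gamble $u(a,-b)$ on the interval is the limiting price of a bet on the frequencies of success in two separate samples. $\lozenge$
\end{running}

\section{Precise chances, precise priors and strong products}\label{sec:special}
\subsection{When is one of the two ingredients precise?}
Each kind of imprecision can be removed by one further judgement.

\begin{corollary}\label{co:precise}
Let $\lpr$ be repeatable.
\begin{enumerate}[\upshape1.]
\item $\lpr$ is exchangeable if and only if $\lpr(f-\tau f)\ge0$ for all $f\in\gam_1$, and if and only if every $\rho\in\priors(\lpr)$ is concentrated on $\{\theta^\infty:\theta\in\Sigma\}$.
\item $\lpr$ is additive on disjoint gambles if and only if there is a single probability measure $\rho$ on $\VV$ with $\lpr(f)=\rho(\hat f)$ for all $f$. This $\rho$ is unique.
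\end{enumerate}
\end{corollary}
\begin{proof}
1. The first condition implies the second, and the third implies the first. Assume the second, and let $\rho\in\priors(\lpr)$. For $f\in\gam_1$, the function $\lV\mapsto\lV(f-\tau f)=\lV(f)+\lV(-f)$ is non-positive and has a non-negative $\rho$-integral. Using a countable dense set of $f$, we see that $\rho$-almost every $\lV$ has a precise marginal $\theta$. Lemma~\ref{le:fact} then gives $\cred(\lV)=\{\theta^\infty\}$.

2. A precise mixture inherits additivity from the IID models. Conversely, let $\lpr$ be additive, and let $g$ be a sum of disjoint copies of $f_1,\dots,f_k$. Then $\hat g=\sum_c\hat f_c$ and $\lpr(g)=\sum_c\lpr(f_c)$. So a $\rho\in\priors(\lpr)$ that attains $\lpr(g)$ attains every $\lpr(f_c)$. By compactness, a single $\rho$ does so for all gambles. By Theorem~\ref{th:means}, $\rho$ is determined on the increasing gambles. Their differences form an algebra that contains the constants and separates points, and is therefore dense in $\conts(\VV)$.
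\end{proof}

Every exchangeable lower prevision is repeatable, and every gamble on $\{\theta^\infty:\theta\in\Sigma\}$ is increasing. So the first statement and Theorem~\ref{th:means} recover Theorem~5 of \citet{CQM}, including its uniqueness. The second statement is a counterpart of the precise-prior theorem of \citet{ES10}. It does not contain that theorem, whose IID models need only satisfy the weaker rule $\lV(fg)=\lV(f)\lV(g)$ for non-negative disjoint gambles.

\subsection{Strong products}
Repeatability allows a whole set of experiments to be replaced by lottery. Consider the same requirement for a single experiment:
\begin{equation}\label{eq:single}
 \lpr\bigl(\tfrac12f_\iota+\tfrac12f_\kappa\bigr)=\lpr(f)\quad\text{whenever $\iota$ and $\kappa$ differ at exactly one argument.}
\end{equation}
We show that this selects the strong product. A different justification of strong independence, through exchangeability, was given by \citet{cozman}.

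Let $F^m_c\in\Sigma$ be the empirical distribution of the variables $X_i$ with $i$ in the $c$-th window. For $f\in\gam_n$, let $\bar f_m:=(F^m_1\otimes\dots\otimes F^m_n)(f)$. This is the average of the copies of $f$ that take their $c$-th argument from the $c$-th window.

\begin{lemma}\label{le:strong}
Let $\lK_{\lV}$ be the marginal of $\lV\in\VV$. For every gamble $f$, $\lV(\bar f_m)$ converges to $\lK_{\lV}^\boxtimes(f)$, uniformly in $\lV$.
\end{lemma}
\begin{proof}
Both expressions are $1$-Lipschitz in $f$. By the Stone--Weierstrass theorem we may therefore assume that
\[
 (\theta_1\otimes\dots\otimes\theta_n)(f)=p\bigl(\theta_1(\varphi),\dots,\theta_n(\varphi)\bigr)
\]
for a continuous $\varphi\colon\X\to\mathbb R^d$ and a multilinear $p$. Let $C:=\{\theta(\varphi):\theta\in\cred(\lK_{\lV})\}$. This set is compact and convex, $\min_{y\in C}z\cdot y=\lK_{\lV}(z\cdot\varphi)$ for all $z\in\mathbb R^d$, and $\min_{C^n}p=\lK_{\lV}^\boxtimes(f)$.

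Let $P\in\cred(\lV)$. Lemma~\ref{le:fact}, applied to $z\cdot\varphi$ for a countable dense set of $z$, shows that the conditional expectation of $\varphi(X_i)$ given the earlier variables lies in $C$ almost surely. So does the average $Z_c$ of these conditional expectations over the $c$-th window. Since $F^m_c(\varphi)-Z_c$ is an average of $m$ bounded martingale differences,
\[
 \bigl|P(\bar f_m)-P(p(Z_1,\dots,Z_n))\bigr|\le B/\sqrt m,
\]
where $B$ depends only on $p$ and $\varphi$. Hence $\lV(\bar f_m)\ge\min_{C^n}p-B/\sqrt m$.

Now let $y_1,\dots,y_n$ be exposed points of $C$, with $y_c$ the unique minimiser of $y\mapsto z_c\cdot y$. By additivity, some $P\in\cred(\lV)$ has $P(z_c\cdot F^m_c(\varphi))=z_c\cdot y_c$ for all $c$. This forces $Z_c=y_c$ almost surely, so $\lV(\bar f_m)\le p(y_1,\dots,y_n)+B/\sqrt m$. A compact convex subset of $\mathbb R^d$ is the closed convex hull of its exposed points \citep[Theorem~18.7]{rockafellar}. As $p$ is multilinear, its infimum over these tuples is $\min_{C^n}p$.
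\end{proof}

\begin{theorem}[Mixtures of strong products]\label{th:strong}
A coherent lower prevision $\lpr$ on $\gam$ is repeatable and satisfies~\eqref{eq:single} if and only if there is a coherent lower prevision $\lR$ on $\conts(\KK)$ such that
\[
 \lpr(f)=\lR\bigl(\lK\mapsto\lK^\boxtimes(f)\bigr)\quad\text{for all }f\in\gam.
\]
This $\lR$ is unique on increasing gambles. Moreover, $\lK^\boxtimes$ is the only IID model with marginal $\lK$ that satisfies~\eqref{eq:single}.
\end{theorem}
\begin{proof}
The map $\lK\mapsto\lK^\boxtimes$ is a continuous order embedding of $\KK$ in $\VV$, and $\lK^\boxtimes$ satisfies~\eqref{eq:single} because $\cred(\lK)$ is convex. With Proposition~\ref{pr:nec} and Theorem~\ref{th:means}, this proves the `if' part and the uniqueness.

Conversely, consider the average of $f(X_{i_1},\dots,X_{i_n})$ over $I_1\times\dots\times I_n$, for disjoint finite index sets $I_c$. Applying~\eqref{eq:single} once for each element of $I_c$, each time with a new index, doubles $I_c$ without changing the price. Starting from singletons and using permutability, we get $\lpr(\bar f_m)=\lpr(f)$ when $m$ is a power of two. Let $\lR'$ be a prior as in Theorem~\ref{th:main}. By Lemma~\ref{le:strong},
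\[
 \lpr(f)=\lR'\bigl(\lV\mapsto\lV(\bar f_m)\bigr)\longrightarrow\lR'\bigl(\lV\mapsto\lK_{\lV}^\boxtimes(f)\bigr).
\]
Take for $\lR$ the distribution of $\lK_{\lV}$ under $\lR'$. If $\lpr$ is an IID model, we can take for $\lR'$ the evaluation at $\lpr$, which proves the last statement.
\end{proof}

\section{Sequences ordered in time}\label{sec:time}
The \emph{forward product} $\lK^\to$ of an imprecise chance $\lK$ is defined recursively. It equals $\lK$ on $\gam_1$, and for $f\in\gam_n$,
\[
 \lK^\to(f):=\lK^\to\bigl((x_1,\dots,x_{n-1})\mapsto\lK(f(x_1,\dots,x_{n-1},\cdot))\bigr).
\]
Its conjugate makes the $X_i$ IID in the sense of \citet{peng}. The recursion gives
\begin{equation}\label{eq:tower}
 \lK^\to(f)=\lK^\to\bigl(x\mapsto\lK^\to(f(x,\cdot))\bigr),\qquad x\in\X^k,
\end{equation}
so $\lK^\to$ is factorising. The map $\lK\mapsto\lK^\to$ is an order embedding. It is continuous by induction on $n$, because point-wise convergence in $\KK$ is uniform on compact subsets of $\gam_1$.

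Forward products are generally not permutable, so we need conditions that respect the order of time. Let $\delta_if$ be the gamble $f$ applied to the sequence from which $X_i$ has been deleted. We require:
\begin{enumerate}[(T1)]
\item $\lpr(qf+(1-q)\delta_if)\ge\lpr(f)$ for all $i\ge1$, $f\in\gam$ and $[0,1]$-valued $q\in\gam_{i-1}$;
\item $\lpr(f+\tau^nf)=2\lpr(f)$ for all $n\ge1$ and $f\in\gam_n$.
\end{enumerate}
The first says that skipping an experiment, on the basis of earlier outcomes, does not lower a price. The second says that repeating a bet has the same price as doubling its stake. For precise models, (T1) is the classical invariance under optional skipping, which characterises exchangeability \citep[see][]{kallenberg}, and (T2) follows from it.

\begin{theorem}[Mixtures of forward products]\label{th:forward}
A coherent lower prevision $\lpr$ on $\gam$ satisfies {\upshape(T1)} and {\upshape(T2)} if and only if there is a coherent lower prevision $\lR$ on $\conts(\KK)$ such that
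\[
 \lpr(f)=\lR\bigl(\lK\mapsto\lK^\to(f)\bigr)\quad\text{for all }f\in\gam.
\]
This $\lR$ is unique on increasing gambles.
\end{theorem}
\begin{proof}
Each $\lK^\to$ satisfies (T2) by Lemma~\ref{le:fact}. With the first $i-1$ outcomes fixed at $x$, the gamble in (T1) becomes $q(x)f(x,\cdot)+(1-q(x))\tau f(x,\cdot)$. So super-additivity, shift invariance and~\eqref{eq:tower} give (T1). Both conditions pass to mixtures, and uniqueness follows from Theorem~\ref{th:means}. We now assume (T1) and (T2).

\emph{Selection rules.} Let $P\in\cred(\lpr)$, and let $A\subseteq\X^{i-1}$ be Borel. Approximating its indicator in $L^1(P)$ by continuous $q$ in (T1), we see that deleting $X_i$ unless $(X_1,\dots,X_{i-1})\in A$ produces a law in $\cred(\lpr)$. A \emph{selection rule} makes such a decision for each $i$ up to some fixed horizon, and keeps all later variables. We can carry out its deletions one at a time, from the horizon backwards, since each leaves the earlier variables in place. So selection rules map $\cred(\lpr)$ into itself. In particular, Lemma~\ref{le:blocks} applies. Fix $f\in\gam_n$, and let $\mu$ be the measure it provides.

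\emph{The imprecise chance of a block.} A \emph{trigger} is a pair $(j,B)$ with $0\le j<n$ and $B$ in a fixed countable algebra that generates the Borel sets of $\X^j$; for $j=0$ this algebra is trivial. If $Q(B)>0$, let $\theta^Q_{j,B}$ be the law of $X_{j+1}$ under $Q$, given $(X_1,\dots,X_j)\in B$. Let $\lK_Q$ be the lower envelope of all these laws. It is a Borel function of $Q$.

For $\varphi\in\gam_1$, the $Q$-integral of $\varphi(X_{j+1})-\lK_Q(\varphi)$ is non-negative over every $B$ in the algebra, and hence over every Borel subset of $\X^j$. So the conditional law of $X_{j+1}$ given $X_1,\dots,X_j$ lies in $\cred(\lK_Q)$, $Q$-almost surely. Backward induction gives $\lK_Q^\to(f)\le Q(f)$, and therefore $\int\lK_Q^\to(f)\,d\mu\le\lpr(f)$. As in the proof of Theorem~\ref{th:main}, it only remains to show that
\begin{equation}\label{eq:forward}
 \lpr(g)\le\int\lK_Q^\to(g)\,d\mu(Q)\quad\text{for all }g\in\gam.
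\end{equation}

\emph{Simulation.} Let $g\in\gam_r$ with $0\le g\le1$, and let $\eps>0$. For $y\in\X^i$, let $g^Q_i(y):=\lK_Q^\to(g(y,\cdot))$, so that $g^Q_r=g$ and $g^Q_i(y)=\lK_Q(g^Q_{i+1}(y,\cdot))$. Partition $\X$ into finitely many Borel cells such that $g$ varies by at most $\eps$ on every product of cells. The $g_i^Q$ then have the same property. Choose a representative in each cell, and let $y^*$ be the string of representatives of $y$.

A \emph{strategy} assigns a trigger to each string of fewer than $r$ representatives. There are countably many strategies. Let $\sigma(Q)$ be the first one for which the trigger $(j,B)$ of every string $y^*$, of length $i$ say, satisfies
\[
 Q(B)>0\quad\text{and}\quad\theta^Q_{j,B}\bigl(g^Q_{i+1}(y^*,\cdot)\bigr)\le g^Q_i(y^*)+\eps.
\]
It exists by the definition of $\lK_Q$, and it is Borel in $Q$. The same inequality holds for $y$ instead of $y^*$, with $3\eps$ instead of $\eps$.

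We run a strategy block by block until $r$ values have been kept. If $y$ lists the values kept so far and $(j,B)$ is the trigger of $y^*$, we keep the $(j+1)$-th variable of the current block when its first $j$ variables lie in $B$. We delete all its other variables. Under $Q^\infty$, the strategy $\sigma(Q)$ terminates almost surely, and given $y$, the next value kept has law $\theta^Q_{j,B}$. So the expectation of $g$ at the values kept is at most $\lK_Q^\to(g)+3r\eps$.

Under $P_\mu$, the measure $Q$ is almost surely the limit of the empirical distributions of the blocks. Hence for some $m$ there is a Borel function $\sigma'$ of the first $m$ blocks that differs from $\sigma(Q)$ with probability at most $\eps$. Delete these $m$ blocks, run $\sigma'$ on at most $N$ further blocks, and keep everything afterwards. This is a selection rule, so it turns $P_\mu$ into a member of $\cred(\lpr)$. Therefore
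\[
 \lpr(g)\le\int\lK_Q^\to(g)\,d\mu+3r\eps+\eps+\eta_N,
\]
where $\eta_N$ is the probability that $\sigma(Q)$ needs more than $N$ blocks. Letting $N\to\infty$ and then $\eps\to0$ proves~\eqref{eq:forward}.
\end{proof}

\begin{running}
Neither condition can be dropped. The model $\lpr_1$ satisfies (T1) but not (T2), and $\lpr_2$ satisfies (T2) but not (T1). The gambles used in Section~\ref{sec:rep} show the two failures. $\lozenge$
\end{running}

\section{What follows from permutability alone}\label{sec:monotone}
Finally, we drop repeatability and look only at frequencies. Let $\lpr$ be permutable. Let $\Lambda_k$ be the compact set of probability measures $\lambda$ on $\Sigma^k$ such that
\[
 \int(\theta_{c(1)}\otimes\dots\otimes\theta_{c(r)})(f)\,d\lambda(\theta)\ge\lpr(f)
\]
for all $r\ge1$, all $f\in\gam_r$ and all maps $c\colon\{1,\dots,r\}\to\{1,\dots,k\}$.

\begin{lemma}\label{le:limit}
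For every $h\in\conts(\Sigma^k)$,
\[
 \lim_{m\to\infty}\lpr\bigl(h(F^m_1,\dots,F^m_k)\bigr)=\min_{\lambda\in\Lambda_k}\lambda(h)=:\lD_k(h).
\]
If $A$ is a stochastic $l\times k$ matrix, acting as a map from $\Sigma^k$ to $\Sigma^l$, then $\lD_k(h\circ A)\ge\lD_l(h)$ for all $h\in\conts(\Sigma^l)$.
\end{lemma}
\begin{proof}
Let $\lambda\in\Lambda_k$. Draw $\theta$ from $\lambda$, and then draw the variables of the $c$-th window independently from $\theta_c$, for each $c$. The resulting law dominates $\lpr$ on $\gam_{km}$. By the law of large numbers, the upper limit of the prices is at most $\lambda(h)$.

Conversely, let $P_m\in\cred(\lpr)$ attain the $m$-th price. Along a subsequence that realises the lower limit, we may assume that the law of $(F^m_1,\dots,F^m_k)$ under $P_m$ converges to some $\lambda$. The gamble $(F^m_{c(1)}\otimes\dots\otimes F^m_{c(r)})(f)$ is an average of terms $f(X_{i_1},\dots,X_{i_r})$. All but a fraction of at most $r^2/m$ of them have distinct indices, and so have $P_m$-expectation at least $\lpr(f)$. Hence $\lambda\in\Lambda_k$, and the lower limit equals $\lambda(h)$.

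Finally, a product of components of $A\theta$ is a convex combination of products of components of $\theta$, with weights that do not depend on $\theta$. So $A$ maps $\Lambda_k$ into $\Lambda_l$.
\end{proof}

We call $\lpr$ \emph{$2$-monotone} if $\lpr(f\vee g)+\lpr(f\wedge g)\ge\lpr(f)+\lpr(g)$ for all gambles $f$ and $g$. This holds for the Choquet integral with respect to any convex capacity, and in particular any belief function \citep[see][]{CTM}.

\begin{theorem}\label{th:monotone}
Let $\lpr$ be a permutable and $2$-monotone coherent lower prevision on $\gam$. There is a coherent lower prevision $\lR$ on $\conts(\KK)$, unique on increasing gambles, such that for all $n\ge1$ and $h\in\conts(\Sigma^n)$,
\[
 \lim_{m\to\infty}\lpr\bigl(h(F^m_1,\dots,F^m_n)\bigr)=\lR(h_*),\qquad\text{where }h_*(\lK):=\min_{\cred(\lK)^n}h.
\]
In particular, $\lpr(\bar f_m)$ converges to $\lR(\lK\mapsto\lK^\boxtimes(f))$ for every gamble $f$.
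\end{theorem}
\begin{proof}
The $\lD_k$ are $2$-monotone, as limits of $2$-monotone functionals. For $\theta^1,\dots,\theta^j\in\Sigma^n$, let $h_j(\theta^1,\dots,\theta^j):=\min_{i\le j}h(\theta^i)$. We first show by induction on $j$ that
\begin{equation}\label{eq:saturate}
 \lD_{jn}(h_j)\ge\lD_n(h).
\end{equation}
This is trivial for $j=1$. For $j>1$, write $h_j=a\wedge b$ with $a:=h_{j-1}(\theta^1,\dots,\theta^{j-1})$ and $b:=h(\theta^j)$. Lemma~\ref{le:limit} for coordinate projections, together with the induction hypothesis, shows that $\lD_{jn}(a)$ and $\lD_{jn}(b)$ are both at least $\lD_n(h)$. Composing $a\vee b$ with the diagonal map $\theta\mapsto(\theta,\dots,\theta)$ gives $h$, so the same lemma yields $\lD_{jn}(a\vee b)\le\lD_n(h)$. Now $2$-monotonicity gives
\[
 \lD_{jn}(a\wedge b)\ge\lD_{jn}(a)+\lD_{jn}(b)-\lD_{jn}(a\vee b)\ge\lD_n(h).
\]

For $\theta\in\Sigma^k$, let $\lK_\theta$ be the lower envelope of $\theta_1,\dots,\theta_k$. Define the coherent lower prevision
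\[
 \lR(H):=\inf_k\lD_k\bigl(\theta\mapsto H(\lK_\theta)\bigr),\qquad H\in\conts(\KK).
\]
Since $h_*(\lK_\theta)\le h(\theta)$ on $\Sigma^n$, we have $\lR(h_*)\le\lD_n(h)$. Conversely, let $\lambda\in\Lambda_k$, and let $A_1,A_2,\dots$ be a dense sequence of stochastic $n\times k$ matrices. Lemma~\ref{le:limit}, applied to the matrix that stacks $A_1,\dots,A_j$, and~\eqref{eq:saturate} give
\[
 \int\min_{i\le j}h(A_i\theta)\,d\lambda(\theta)\ge\lD_{jn}(h_j)\ge\lD_n(h).
\]
As $j\to\infty$, the integrand decreases to $h_*(\lK_\theta)$. Hence $\lR(h_*)\ge\lD_n(h)$.

For uniqueness, take $h(\theta)=u(\theta_1(f_1),\dots,\theta_n(f_n))$, with $f_c\in\gam_1$ and $u$ non-decreasing and Lipschitz. Then $h_*=u(\hat f_1,\dots,\hat f_n)$, and Proposition~\ref{pr:approx} applies.
\end{proof}

\begin{running}
The model $\lpr_1$ is $2$-monotone, and its prior is concentrated on the precise chance zero. For $\lpr_2$ the conclusion fails. The gambles $\theta_1(\{1\})$ and $\min\{\theta_1(\{1\}),\theta_2(\{1\})\}$ have the same transform $h_*$, but their limiting prices are $1/2$ and $0$. So $2$-monotonicity cannot be omitted. $\lozenge$
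\end{running}

\section{Conclusions}
Imprecise chances can be grounded in judgements about outcomes, just as precise ones can. Repeatability takes the place of exchangeability, and the choice between the notions of independence becomes a choice between conditions on prices.

The representation also describes conservative inference. By Theorem~\ref{th:main}, assessments $\lpr_0(f)$ for some gambles $f$ are dominated by a repeatable lower prevision if and only if some probability measure $\rho$ on $\VV$ has $\rho(\hat f)\ge\lpr_0(f)$ for all of them. The smallest such lower prevision is $g\mapsto\min_\rho\rho(\hat g)$, where the minimum runs over these $\rho$.

Our theorems concern infinite sequences, and Theorem~\ref{th:monotone} is only a statement about limits. We leave open how closely a finite repeatable sequence can be approximated by a mixture of IID models, and how to characterise imprecise mixtures of models that satisfy only the product rule of \citet{ES10}.

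\appendix
\section{Approximating increasing gambles}
\begin{proposition}\label{pr:approx}
Let $\WW$ be a compact set of coherent lower previsions on $\gam$ or on $\gam_1$, and let $H\in\conts(\WW)$ be increasing. For every $\eps>0$ there are gambles $f_1,\dots,f_k$ in their domain and a non-decreasing Lipschitz function $u$ on $\mathbb R^k$ such that $H-\eps\le u(\hat f_1,\dots,\hat f_k)\le H$.
\end{proposition}
\begin{proof}
The pairs $(\lV,\lW)$ with $H(\lV)\ge H(\lW)+\eps$ form a compact set. No such pair has $\lV\le\lW$, so by homogeneity each has $\lV(f)>\lW(f)+1$ for some $f$. By compactness, finitely many gambles $f_1,\dots,f_k$ suffice for all pairs. Let
\[
 u(y):=\min_{\lW\in\WW}\Bigl[H(\lW)+2\|H\|\sum_{c=1}^k\bigl(y_c-\lW(f_c)\bigr)^+\Bigr],
\]
which is non-decreasing and Lipschitz. Take $y_c=\lV(f_c)$. For $\lW=\lV$ the bracket equals $H(\lV)$. For any $\lW$, either $H(\lW)>H(\lV)-\eps$, or the sum exceeds $1$. In both cases the bracket is at least $H(\lV)-\eps$.
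\end{proof}

\end{document}
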